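\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\veca}{\boldsymbol{\alpha}}
\newcommand{\vecw}{\boldsymbol{\omega}}

\begin{document}

\title{On the rightmost zeros of Epstein zeta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E(s,Q)$ be the Epstein zeta function of a positive definite binary quadratic form whose discriminant is fundamental and has class number greater than one. Let $\kappa>1$ be the supremum of the real parts of its zeros. We give a logarithmic asymptotic formula for the frequency of zeros in $\Re s>\kappa-\eps$, $T<\Im s\le 2T$, where $\eps$ may be as small as a negative power of $\log T$. We also bound from both sides the rate at which the zeros approach the line $\Re s=\kappa$, a problem studied by Bombieri and Mueller. Together with the recently announced zero-free half-plane for $\zeta(s)$, our bounds place this rate between two negative powers of $\log T$.
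\end{abstract}

\maketitle

\section{Introduction}

Let $Q$ be a positive definite integral binary quadratic form of fundamental discriminant $D$. Write $h$ for the class number of $\mathbb{Q}(\sqrt D)$ and $w$ for its number of units. For $\Re s>1$, the Epstein zeta function of $Q$ is
\begin{equation}\label{eqn:epstein}
E(s,Q):=\sum_{(m,n)\ne(0,0)}\frac{1}{Q(m,n)^s}=\frac wh\sum_\chi\overline{\chi(\mathfrak a)}\,L(s,\chi),
\end{equation}
where $\chi$ runs over the class group characters and $\mathfrak a$ is the ideal class attached to $Q$. Suppose that $h>1$. Davenport and Heilbronn \cite{DH} discovered that $E(s,Q)$ then vanishes infinitely often in its half-plane of absolute convergence. Lee \cite{Le} proved that the zeros in any fixed strip to the right of $\Re s=1/2$ have a limiting frequency. Error terms for fixed strips inside $1/2<\Re s<1$ were later supplied by Gonek and Lee \cite{GL} and by Lamzouri \cite{La}.

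The frequency tends to zero as the strip moves towards the line $\Re s=\kappa$, where $\kappa$ is the supremum of the real parts of the zeros. How quickly do the zeros approach this line? Bombieri and Mueller \cite{BM} took up this question for certain forms of class number two and obtained bounds in both directions. They produced zeros near the line by Bohr's method for simultaneous approximation. To keep the zeros away from the line they used a deep result on the Diophantine type of a single number, and an estimate of that kind gives a distance $\gg T^{-c}$ at height $T$. Bombieri and Ghosh \cite{BG} studied the corresponding abscissa for the Davenport--Heilbronn function.

In this paper we treat every $Q$ with $h>1$. We determine how rare the zeros near the line are, and we show that their distance from it exceeds every negative power of $T$. The arguments apply to a wider class of Dirichlet series, which we now describe. Let all but finitely many primes be divided into sets $\cP_1,\dots,\cP_M$ such that
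$$\#\{p\le x: p\in\cP_\nu\}\sim d_\nu\frac{x}{\log x},\qquad d_\nu>0 .$$
For $1\le j\le J$ let
$$L_j(s)=\exp\bigg(\sum_p\sum_{k\ge1}\frac{a_j(p^k)}{p^{ks}}\bigg),$$
where the $a_j(p^k)$ are bounded and $a_j(p)=a_{j,\nu}$ is constant on each $\cP_\nu$. We call
$$F(s)=\sum_{j=1}^J b_jL_j(s),\qquad b_j\in\mathbb{C}\setminus\{0\},$$
\emph{admissible} if the $J$ vectors $(1,a_{j,1},\dots,a_{j,M})$ are linearly independent and $F$ has a zero in $\Re s>1$.

The function $E(s,Q)$ is admissible when $h>1$. To see this, merge the equal functions $L(s,\chi)$ and $L(s,\bar\chi)$ in \eqref{eqn:epstein} and drop the terms whose coefficient vanishes. Put the inert primes in one set, and sort the split primes by the pair of classes $\{C,C^{-1}\}$ of their prime ideal factors. At a split prime the coefficient of $L(s,\chi)$ is $\chi(C)+\bar\chi(C)$, so the independence follows from the orthogonality of characters. Other examples are $q^{-s}\zeta(s,a/q)$ with $1\le a<q$, $(a,q)=1$, $q\ge3$, and the Davenport--Heilbronn function (see \cite{DH}), as well as $\zeta(s)-a$ with $a\ne0$ (see \cite[Chapter XI]{Ti}).

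An admissible $F$ is a nonzero Dirichlet series, since its coefficients $\sum_jb_j$ and $\sum_jb_ja_{j,\nu}$ cannot all vanish. Hence
$$\kappa:=\sup\{\Re\rho: F(\rho)=0\}$$
satisfies $1<\kappa<\infty$. Let $N(\sigma,T)$ be the number of zeros $\beta+i\gamma$ of $F$ with $\beta>\sigma$ and $T<\gamma\le2T$. Our first result counts the zeros near the line $\Re s=\kappa$.

\begin{theorem}\label{thm:count}
Let $F$ be admissible and fix $0<\theta<2$. Suppose that $\eps\to0$ and $T\to\infty$ in such a way that
\begin{equation}\label{eqn:range}
\eps\,(\log T)^{\kappa-1}\log\log T\to\infty\qquad\text{and}\qquad\eps\ge(\log T)^{-\theta}.
\end{equation}
Then
\begin{equation}\label{eqn:count}
N(\kappa-\eps,T)=T\exp\bigg(-\big(A+o(1)\big)\,\eps^{-\frac1{\kappa-1}}\Big(\log\frac1\eps\Big)^{-\frac{\kappa}{\kappa-1}}\bigg),
\end{equation}
where
$$A=(\kappa-1)\bigg(\frac{(\kappa-1)GW}{\kappa}\bigg)^{\frac{\kappa}{\kappa-1}},\qquad G=\int_0^\infty\big(u^{-\kappa}-\log I_0(u^{-\kappa})\big)\,du .$$
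Here $I_0$ is the modified Bessel function and $W>0$ is the constant defined in \eqref{eqn:W}.
\end{theorem}

If $\kappa<3$, the first condition in \eqref{eqn:range} implies the second for any $\theta\in(\kappa-1,2)$. The constants take a simple form when $h=2$ and $Q$ is the principal form, for instance $Q=m^2+5n^2$. In that case
\begin{equation}\label{eqn:example}
\sum_{\mathfrak p}\arctan\big(N\mathfrak p^{-\kappa}\big)=\frac\pi2,\qquad
W=\frac14\bigg(\frac12\sum_{\mathfrak p}\frac{\log N\mathfrak p}{N\mathfrak p^{\kappa}+N\mathfrak p^{-\kappa}}\bigg)^{-1/\kappa},
\end{equation}
where $\mathfrak p$ runs over the nonprincipal prime ideals and $N\mathfrak p$ is the norm.

We measure the rate of approach by
$$\delta(T):=\sup\{0\le\eps\le\kappa-1: N(\kappa-\eps,T)=0\}.$$

\begin{theorem}\label{thm:rate}
Let $F$ be admissible and let $T$ be large.
\begin{enumerate}
\item[(i)] If $\kappa<3$, then
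$$\delta(T)\ll\frac{1}{(\log T)^{\kappa-1}\log\log T}.$$
If $\kappa\ge3$, then $\delta(T)\ll(\log T)^{-\theta}$ for every fixed $\theta<2$.
\item[(ii)] There is a constant $C>0$ such that
$$\delta(T)\ge\exp\big(-C(\log T)^{2/5}(\log\log T)^{3/5}\big).$$
\item[(iii)] If $\zeta(s)$ has no zeros in $\Re s>\sigma_0$, where $1/2\le\sigma_0<1$, then
$$\delta(T)\gg\frac{1}{(\log T)^{(\kappa-1)/(1-\sigma_0)}\log\log T}.$$
\end{enumerate}
\end{theorem}

The hypothesis in (iii) concerns the Riemann zeta function alone, whatever the $L_j$ may be. The recent preprint \cite{OAI} establishes it with $\sigma_0=7/8$. With that result, Theorem \ref{thm:rate} gives
\begin{equation}\label{eqn:loglog}
\log\frac1{\delta(T)}\asymp\log\log T
\end{equation}
for every admissible $F$. This answers the question of Bombieri and Mueller up to the value of the exponent of $\log T$. Nothing in the paper other than \eqref{eqn:loglog} depends on \cite{OAI}.

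We do not determine the exponent. For $\kappa<3$ it lies between $\kappa-1$ and $(\kappa-1)/(1-\sigma_0)$, so that even the Riemann hypothesis leaves a factor of two. If \eqref{eqn:count} persisted until its right-hand side reached $1$, then $\delta(T)$ would have order $(\log T)^{1-\kappa}(\log\log T)^{-\kappa}$. We therefore expect the first bound in (i) to be sharp up to a power of $\log\log T$.

The proof first shows that every extremal zero of a vertical limit of $F$ is simple. This turns the distance of a zero from the line into a linear sum over primes, to which classical methods apply. The use of Laplace transforms and of $I_0$ follows the work of Hattori and Matsumoto \cite{HM} and of Granville and Soundararajan \cite{GS} on large values of $\zeta(s)$. Products of positive kernels go back to the proof of Kronecker's theorem by Bohr and Jessen \cite{BJ}. The passage from primes to their products in (ii) is modelled on Vinogradov's treatment of the least power nonresidue.

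\section{Proof of Theorems \ref{thm:count} and \ref{thm:rate}}

Throughout, $F$ is admissible, implied constants may depend on $F$ and $\theta$, and
$$\tau:=\frac{\kappa-1}{4}.$$
Let $\Omega$ be the compact group of sequences $X=(X(p))_p$ with $|X(p)|=1$. For $X\in\Omega$ and $\Re s>1$ put
$$L_j(s,X):=\exp\bigg(\sum_p\sum_{k\ge1}\frac{a_j(p^k)X(p)^k}{p^{ks}}\bigg),\qquad F(s,X):=\sum_jb_jL_j(s,X).$$
These functions and their derivatives in $s$ are jointly continuous in $(s,X)$. If $X_t(p)=p^{-it}$, then $F(s,X_t)=F(s+it)$. Wherever $F'(s,X)\ne0$, define $\veca(s,X)\in\mathbb{C}^M$ by
$$\alpha_\nu(s,X):=-\frac{1}{F'(s,X)}\sum_jb_ja_{j,\nu}L_j(s,X).$$
For any vector $\veca\in\mathbb{C}^M$ we write $\alpha(p)=\alpha_\nu$ if $p\in\cP_\nu$, and $\alpha(p)=0$ for the finitely many remaining primes.

\begin{lemma}\label{lem:simple}
We have $F(s,X)\ne0$ for all $\Re s>\kappa$ and $X\in\Omega$. The set
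$$\cE:=\{Y\in\Omega:F(\kappa,Y)=0\}$$
is compact and nonempty. If $Y\in\cE$, then $F'(\kappa,Y)\ne0$ and $\veca(\kappa,Y)\ne0$.
\end{lemma}

Thus $\cA:=\{\veca(\kappa,Y):Y\in\cE\}$ is a compact subset of $\mathbb{C}^M\setminus\{0\}$, and we define
\begin{equation}\label{eqn:W}
W:=\min_{\veca\in\cA}\sum_{\nu=1}^Md_\nu|\alpha_\nu|^{1/\kappa}.
\end{equation}
If $F(\beta_n,X_n)=0$ and $\beta_n\to\kappa$, then every limit point of $(X_n)$ lies in $\cE$. By compactness there is therefore a constant $0<c_0\le\tau/4$ such that
\begin{equation}\label{eqn:nondeg}
|F'(\beta,X)|\asymp1,\quad\max_\nu|\alpha_\nu(\beta,X)|\asymp1\qquad\text{if }F(\beta,X)=0,\ \ \kappa-c_0\le\beta\le\kappa .
\end{equation}
For the same reason, the distance from $\veca(\beta,X)$ to $\cA$ tends to $0$ uniformly in such pairs as $\beta\to\kappa$. Since $F''$ is bounded in $\Re s\ge\kappa-\tau$, it also follows from \eqref{eqn:nondeg} that the zeros of $F$ in $\Re s\ge\kappa-c_0$ are simple and at distance $\gg1$ from one another.

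We can now verify \eqref{eqn:example}. There $F$ is a multiple of $L_1+L_2$, and $L_1/L_2$ is the product of $(1+z_{\mathfrak p})/(1-z_{\mathfrak p})$ over the nonprincipal $\mathfrak p$, where $z_{\mathfrak p}=X(N\mathfrak p)N\mathfrak p^{-s}$. The argument of each factor is at most $2\arctan|z_{\mathfrak p}|$ in absolute value. Equality holds exactly when $z_{\mathfrak p}$ is purely imaginary, and then the factor has modulus one. This gives the equation for $\kappa$. It also shows that, for $Y\in\cE$, the $Y(N\mathfrak p)$ are all $i$ or all $-i$. The only nonzero $\alpha_\nu(\kappa,Y)$ belongs to the split primes with nonprincipal factors, which have density $1/4$. Its modulus is $4/|(\log(L_1/L_2))'(\kappa,Y)|$, and this gives the formula for $W$.

The next proposition compares the distance of a zero from the line with a sum over primes.

\begin{prop}\label{prop:local}
\begin{enumerate}
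\item[(i)] Let $Y\in\cE$ and $\veca=\veca(\kappa,Y)$. There is a constant $C>0$ with the following property. If $X\in\Omega$ and
$$S(X):=\sum_p\frac{|\alpha(p)|+Cp^{-\tau}}{p^{\kappa}}\Big(1-\Re X(p)\overline{Y(p)}\Big)$$
is sufficiently small, then $F(s,X)$ has a zero $\rho$ with $\Re\rho\ge\kappa-S(X)$ and $|\Im\rho|\le1$.
\item[(ii)] Let $F(\beta,X)=0$ with $\kappa-c_0\le\beta\le\kappa$, and let $\veca=\veca(\beta,X)$. Then, for all $x$ larger than a constant depending only on $F$,
$$\sum_{p>x}\frac{|\alpha(p)|-\Re\,\alpha(p)X(p)}{p^{\kappa}}\le\kappa-\beta+O(x^{-6\tau}).$$
\end{enumerate}
\end{prop}

To estimate how often such sums are small, we define $y$ and $V$ by
$$\eps=\frac{y^{1-\kappa}}{\log y},\qquad V=\frac{y}{\log y}=\eps y^{\kappa}.$$
As $\eps\to0$ we have
\begin{equation}\label{eqn:V}
V\sim\eps^{-\frac1{\kappa-1}}\bigg(\frac{\kappa-1}{\log(1/\eps)}\bigg)^{\frac{\kappa}{\kappa-1}},
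\qquad\frac1\eps\sum_{p>uy}p^{-\kappa}\to\frac{u^{1-\kappa}}{\kappa-1}\quad(u>0\text{ fixed}).
\end{equation}
Let
$$\psi(x):=x-\log I_0(x)=-\log\bigg(\frac1{2\pi}\int_0^{2\pi}e^{-x(1-\cos\varphi)}\,d\varphi\bigg).$$
On $x\ge0$ this function is increasing and concave, with $0\le\psi(x)\le x$ and $\psi(x)\ll\log(2+x)$. In particular $0<G<\infty$. Given $0<\eta<1/2$, $\vecw\in[0,\infty)^M$ and $Y\in\Omega$, put
\begin{align*}
Z(X)&:=\frac1\eps\sum_{\eta y<p\le y/\eta}\frac{\omega(p)}{p^\kappa}\Big(1-\Re X(p)\overline{Y(p)}\Big),\\
Z_0(X)&:=\frac1\eps\sum_{p\le\eta y}\frac{1}{p^\kappa}\Big(1-\Re X(p)\overline{Y(p)}\Big),\\
\Psi_\eta(\lambda)&:=\sum_\nu d_\nu\int_\eta^{1/\eta}\psi(\lambda\omega_\nu u^{-\kappa})\,du .
\end{align*}
For fixed $\lambda>0$, a change of variable shows that
\begin{equation}\label{eqn:Psi}
\lim_{\eta\to0}\Psi_\eta(\lambda)=G\lambda^{1/\kappa}\sum_\nu d_\nu\omega_\nu^{1/\kappa}.
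\end{equation}
The convergence is uniform for bounded $\vecw$, because $\psi$ is increasing. The derivatives in $\lambda$ converge as well, because the functions are concave and differentiable.

\begin{prop}\label{prop:laplace}
Assume \eqref{eqn:range} and fix $\eta$, $\vecw$ and $Y$. Let $I$ be either $[T-2,2T+2]$ or $[T+2,2T-2]$. For every fixed $\lambda>0$, the formula
\begin{equation}\label{eqn:laplace}
\frac1T\int_IR(X_t)\,e^{-\lambda VZ(X_t)}\,dt=\exp\big(-(\Psi_\eta(\lambda)+o(1))V\big)
\end{equation}
holds with $R=1$. It also holds with a function $R$, independent of $\lambda$, such that
$$0\le R\le\exp\big(C_1\eta\log(1/\eta)V\big),\qquad R(X)=0\ \text{ unless }\ Z_0(X)\le C_1\eta^{c_1}.$$
The constants $C_1,c_1>0$ depend only on $\kappa$ and $\theta$.
\end{prop}

For Theorem \ref{thm:rate} we also need to know that the numbers $p^{-i\gamma}$ cannot cluster too much.

\begin{lemma}\label{lem:primes}
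Fix $a,c>0$. For $T<\gamma\le2T$ and $|\xi|=1$, let $P(x,r)$ be the number of primes $x<p\le2x$ with $|p^{-i\gamma}-\xi|\le r$. The following hold for large $T$, uniformly in $\gamma$ and $\xi$.
\begin{enumerate}
\item[(i)] There is $C>0$ such that $P(x,x^{-a})<cx/\log x$ when
$$\log x=C(\log T)^{2/5}(\log\log T)^{3/5}.$$
\item[(ii)] If $\zeta(s)\ne0$ for $\Re s>\sigma_0$, there are $r,C>0$ such that $P(x,r)<cx/\log x$ when $x=C(\log T)^{1/(1-\sigma_0)}$.
\end{enumerate}
\end{lemma}

These four statements are proved in \S\ref{sec:proofs}. We now deduce Theorem \ref{thm:count}. Let
$$\lambda_*:=(GW/\kappa)^{\kappa/(\kappa-1)}.$$
At $\lambda=\lambda_*$ the function $GW\lambda^{1/\kappa}$ has value $\kappa\lambda_*$ and derivative $1$. By \eqref{eqn:V}, it suffices to show that
\begin{equation}\label{eqn:goal}
\frac1V\log\frac{N(\kappa-\eps,T)}{T}\to-(\kappa-1)\lambda_* .
\end{equation}
In both halves of the proof $\eta$ is fixed while $\eps\to0$, and the constants in the $O$-terms do not depend on $\eta$.

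We begin with the upper bound. Choose a finite set $\cA_\eta\subset\cA$ such that every point of $\cA$ is within $\eta^\kappa$ of $\cA_\eta$. For $\veca\in\cA_\eta$ take $\omega_\nu=|\alpha_\nu|$, and choose $Y\in\Omega$ with $\alpha(p)Y(p)=|\alpha(p)|$ for all $p$. Denote the resulting functions $Z$ and $\Psi_\eta$ by $Z_{\veca}$ and $\Psi_{\eta,\veca}$.

Let $\beta+i\gamma$ be a zero counted by $N(\kappa-\eps,T)$. For small $\eps$, the vector $\veca(\beta,X_\gamma)$ is within $2\eta^\kappa$ of some $\veca\in\cA_\eta$. We apply Proposition \ref{prop:local}(ii) with $x=\eta y$, noting that $x^{-6\tau}=o(\eps)$. We discard the nonnegative terms with $p>y/\eta$ and replace $\veca(\beta,X_\gamma)$ by $\veca$. By \eqref{eqn:V} the replacement costs $O(\eta\eps)$, so
$$Z_{\veca}(X_\gamma)\le1+O(\eta).$$
The derivative of $Z_{\veca}(X_t)$ in $t$ is $\ll_\eta\log y$. Hence $Z_{\veca}(X_t)\le1+O(\eta)$ for $|t-\gamma|\le1/y$. These intervals have bounded overlap, since the zeros are separated. By \eqref{eqn:laplace} with $R=1$ and $\lambda=\lambda_*$, we obtain
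\begin{align*}
N(\kappa-\eps,T)&\ll y\sum_{\veca\in\cA_\eta}\operatorname{meas}\{t\in[T-2,2T+2]:Z_{\veca}(X_t)\le1+O(\eta)\}\\
&\le yT\sum_{\veca\in\cA_\eta}\exp\Big(\big(\lambda_*-\Psi_{\eta,\veca}(\lambda_*)+O(\eta)\big)V\Big).
\end{align*}
Here $y\,\#\cA_\eta=e^{o(V)}$. By \eqref{eqn:Psi} and \eqref{eqn:W},
$$\liminf_{\eta\to0}\min_{\veca\in\cA_\eta}\Psi_{\eta,\veca}(\lambda_*)\ge GW\lambda_*^{1/\kappa}=\kappa\lambda_* .$$
Letting $\eta\to0$ gives the upper bound in \eqref{eqn:goal}.

For the lower bound, take $Y\in\cE$ such that $\veca=\veca(\kappa,Y)$ attains the minimum in \eqref{eqn:W}, and let $\omega_\nu=|\alpha_\nu|$. We use the second function $R$ of Proposition \ref{prop:laplace} and $I=[T+2,2T-2]$. Fix $\lambda>\lambda_*$ and put $z=\Psi_\eta'(\lambda)$.

We claim that the set where $|Z-z|>\eta$ contributes a negligible part of \eqref{eqn:laplace}. For $0<v<\lambda$, on this set we have
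$$e^{-\lambda VZ}\le e^{-v(z+\eta)V}e^{-(\lambda-v)VZ}+e^{v(z-\eta)V}e^{-(\lambda+v)VZ}.$$
Choose $v$ so small that $\Psi_\eta(\lambda\pm v)\ge\Psi_\eta(\lambda)\pm vz-v\eta/2$. By \eqref{eqn:laplace} at $\lambda\pm v$, the contribution is at most $\exp(-(\Psi_\eta(\lambda)+v\eta/2+o(1))V)$, which proves the claim. The rest of the integral comes from
$$\mathcal T:=\{t\in I:|Z(X_t)-z|\le\eta,\ Z_0(X_t)\le C_1\eta^{c_1}\}.$$
Bounding the integrand on $\mathcal T$, we find that
\begin{equation}\label{eqn:meas}
\operatorname{meas}\mathcal T\ge T\exp\Big(-\big(\Psi_\eta(\lambda)-\lambda(z-\eta)+C_1\eta\log(1/\eta)+o(1)\big)V\Big).
\end{equation}

Let $t\in\mathcal T$, and split the sum $S$ of Proposition \ref{prop:local}(i) at $\eta y$ and $y/\eta$. By \eqref{eqn:V},
$$\frac{S(X_t)}{\eps}\le Z(X_t)+O\big(Z_0(X_t)+\eta^{\kappa-1}\big)+o(1)\le z+O\big(\eta+\eta^{c_1}+\eta^{\kappa-1}\big).$$
As $\eta\to0$, the number $z$ tends to $(\lambda_*/\lambda)^{1-1/\kappa}<1$. So $S(X_t)<\eps$ if $\eta$ is small, and then $F$ has a zero $\beta+i\gamma$ with $\beta>\kappa-\eps$ and $|\gamma-t|\le1$. It follows that
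$$N(\kappa-\eps,T)\ge\tfrac12\operatorname{meas}\mathcal T .$$
We insert \eqref{eqn:meas}, let $\eta\to0$, and then let $\lambda\to\lambda_*$. Since $\Psi_\eta(\lambda)-\lambda z$ tends to $(\kappa-1)\lambda_*$, this proves \eqref{eqn:goal} and Theorem \ref{thm:count}.

We turn to Theorem \ref{thm:rate}. Under \eqref{eqn:range}, Theorem \ref{thm:count} shows that $N(\kappa-\eps,T)>0$ eventually. If $\kappa\ge3$, we take $\eps=(\log T)^{-\theta}$. If $\kappa<3$ and (i) were false, then along some sequence of $T$ the number $\eps=\min(\delta(T),1/\log\log T)$ would satisfy \eqref{eqn:range}, although $N(\kappa-\eps,T)=0$. This proves (i).

Now let $\beta+i\gamma$ be a zero with $T<\gamma\le2T$ and $\beta\ge\kappa-c_0$. By \eqref{eqn:nondeg} we have $|\alpha_\nu(\beta,X_\gamma)|\gg1$ for some $\nu$. With $\xi=\overline{\alpha_\nu}/|\alpha_\nu|$, Proposition \ref{prop:local}(ii) gives
$$\sum_{\substack{x<p\le2x\\p\in\cP_\nu}}|p^{-i\gamma}-\xi|^2\ll x^\kappa\big(\kappa-\beta+x^{-6\tau}\big).$$
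At least half of the terms are at most twice their average. So there are constants $c,C_2>0$ such that, for all large $x$,
\begin{equation}\label{eqn:cluster}
P(x,r)\ge\frac{cx}{\log x}\qquad\text{whenever}\qquad r^2\ge C_2\big((\kappa-\beta)x^{\kappa-1}+x^{-2\tau}\big)\log x .
\end{equation}
Take $x$ as in Lemma \ref{lem:primes}(i) with $a=\tau/2$. If $\kappa-\beta\le x^{-6\tau}$, then $r=x^{-a}$ is allowed in \eqref{eqn:cluster}, which contradicts the lemma. Hence $\kappa-\beta>x^{-6\tau}$, and (ii) follows. Finally, take $x$ and $r$ as in Lemma \ref{lem:primes}(ii). The condition on $r$ in \eqref{eqn:cluster} must fail, so $(\kappa-\beta)x^{\kappa-1}\log x\gg1$. This is (iii), and the proof of Theorem \ref{thm:rate} is complete.

\section{Proof of the propositions and lemmas}\label{sec:proofs}

\subsection{Proof of Lemma \ref{lem:simple}}
The Dirichlet coefficients of $F(s,X)$ have the same moduli as those of $F$, so $F(s,X)$ does not vanish identically. By Kronecker's theorem the points $X_t$ are dense in $\Omega$. Hurwitz's theorem then shows that $F(s,X)\ne0$ for $\Re s>\kappa$. The set $\cE$ is closed. If $\beta_n+i\gamma_n$ are zeros of $F$ with $\beta_n\to\kappa$, then any limit point of $(X_{\gamma_n})$ belongs to $\cE$.

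Let $Y\in\cE$ and put
$$B_\nu=\sum_jb_ja_{j,\nu}L_j(\kappa,Y).$$
The numbers $b_jL_j(\kappa,Y)$ are nonzero and their sum is $0$. Since the vectors $(1,a_{j,1},\dots,a_{j,M})$ are independent, we have $B_\nu\ne0$ for some $\nu$. It remains to show that the zero at $\kappa$ is simple.

Suppose that $F(s,Y)\sim c(s-\kappa)^r$ as $s\to\kappa$, with $c\ne0$ and $r\ge2$. Choose a sequence of primes $p\in\cP_\nu$ tending to infinity along which $Y(p)$ converges, say to $\xi$. Fix $\xi'$ with $|\xi'|=1$, and let $Y_p$ be obtained from $Y$ by replacing $Y(p)$ with $\xi'$. For $s$ near $\kappa$,
$$F(s,Y_p)=F(s,Y)+\frac{\xi'-Y(p)}{p^s}\sum_jb_ja_{j,\nu}L_j(s,Y)+O(p^{-2\Re s}).$$
Therefore, locally uniformly in $z\in\mathbb{C}$,
$$p^\kappa F\big(\kappa+zp^{-\kappa/r},Y_p\big)\to cz^r+B_\nu(\xi'-\xi).$$
By Hurwitz's theorem the limit has no zero with $\Re z>0$. However, we can choose $\xi'$ so that $B_\nu(\xi-\xi')/c$ is not real. For $r\ge2$, every nonreal number has an $r$-th root with positive real part. This contradiction proves the lemma.

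\subsection{Proof of Proposition \ref{prop:local}}
We first compute how a zero moves when $X$ is changed. Let $F(\beta,X)=0$ with $\kappa-c_0\le\beta\le\kappa$, and let $\veca=\veca(\beta,X)$. For $|\xi|=1$ define
$$f_p(\xi):=-\frac1{F'(\beta,X)}\sum_jb_jL_j(\beta,X)\sum_{k\ge1}\frac{a_j(p^k)\xi^k}{p^{k\beta}} .$$
By \eqref{eqn:nondeg},
\begin{equation}\label{eqn:fp}
f_p(e^{i\varphi})=\alpha(p)p^{-\beta}e^{i\varphi}+O(p^{-2\beta}),
\end{equation}
and the first two derivatives in $\varphi$ of the error term satisfy the same bound. For $\tilde X\in\Omega$ let
$$\Delta:=\sum_p\frac{|\tilde X(p)-X(p)|}{p^{\kappa-\tau}} .$$
We claim that if $\Delta$ is smaller than a constant depending only on $F$, then $F(s,\tilde X)$ has a zero $\rho=\beta+O(\Delta)$ with
\begin{equation}\label{eqn:move}
\rho=\beta+\sum_p\big(f_p(\tilde X(p))-f_p(X(p))\big)+O(\Delta^2).
\end{equation}

We may assume that $\Delta>0$. In the disc $|s-\beta|\le\tau/2$ we have $\Re s>\kappa-\tau$. Since $|\tilde X(p)^k-X(p)^k|\le k|\tilde X(p)-X(p)|$, in this disc
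$$g_j(s):=\log L_j(s,\tilde X)-\log L_j(s,X)\ll\Delta$$
and
$$H(s):=F(s,\tilde X)-F(s,X)=\sum_jb_jL_j(s,X)g_j(s)+O(\Delta^2)\ll\Delta .$$
By Cauchy's estimates, for $|s-\beta|\le\tau/4$ we have
$$F(s,\tilde X)=F'(\beta,X)(s-\beta)+H(\beta)+O\big(|s-\beta|^2+\Delta|s-\beta|\big).$$
Now apply Rouch\'e's theorem on the circle with centre $\beta-H(\beta)/F'(\beta,X)$ and radius a large constant times $\Delta^2$. In view of \eqref{eqn:nondeg}, this gives \eqref{eqn:move}.

To prove (ii), take $\tilde X(p)=X(p)$ for $p\le x$, and choose $\tilde X(p)$ with $\alpha(p)\tilde X(p)=|\alpha(p)|$ for $p>x$. As $\kappa-\tau=1+3\tau$, we have $\Delta\ll x^{-3\tau}$ and $\sum_{p>x}p^{-2\beta}\ll x^{-6\tau}$. By Lemma \ref{lem:simple}, \eqref{eqn:move} and \eqref{eqn:fp},
$$\kappa\ge\Re\rho=\beta+\sum_{p>x}\frac{|\alpha(p)|-\Re\,\alpha(p)X(p)}{p^\beta}+O(x^{-6\tau}).$$
The terms are nonnegative and $p^{-\beta}\ge p^{-\kappa}$, so (ii) follows.

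To prove (i), we use \eqref{eqn:move} with $(\kappa,Y)$ in place of $(\beta,X)$. Put
$$u_p(\varphi):=\Re f_p\big(Y(p)e^{i\varphi}\big).$$
If we rotate the single coordinate $Y(p)$ through a small angle $\varphi$, the inequality $\Re\rho\le\kappa$ gives $u_p(\varphi)-u_p(0)\le O(\varphi^2)$. Hence $u_p'(0)=0$. By \eqref{eqn:fp}, for $|\varphi|\le\pi$ we have
\begin{align*}
u_p(0)-u_p(\varphi)&=u_p(0)-u_p(\varphi)+u_p'(0)\sin\varphi\\
&=p^{-\kappa}\,\Re\big(\alpha(p)Y(p)\big)(1-\cos\varphi)+O(p^{-2\kappa}\varphi^2)\\
&\le\big(|\alpha(p)|p^{-\kappa}+O(p^{-2\kappa})\big)(1-\cos\varphi).
\end{align*}
Now let $X(p)=Y(p)e^{i\varphi_p}$ with $|\varphi_p|\le\pi$, and form $\Delta$ from $X$ and $Y$. By the Cauchy--Schwarz inequality,
$$\Delta^2\le\sum_p\frac1{p^{1+\tau}}\sum_p\frac{|X(p)-Y(p)|^2}{p^{\kappa+\tau}}\ll\sum_p\frac{1-\cos\varphi_p}{p^{\kappa+\tau}} .$$
If $C\ge1$, then $\Delta^2\ll S(X)$, so \eqref{eqn:move} applies when $S(X)$ is small. It yields a zero with $|\Im\rho|\le1$ and
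$$\kappa-\Re\rho=\sum_p\big(u_p(0)-u_p(\varphi_p)\big)+O(\Delta^2)\le S(X),$$
provided that $C$ is large enough.

\subsection{Proof of Proposition \ref{prop:laplace}}
The first condition in \eqref{eqn:range} gives $y=o(\log T)$, and the second gives $y^{\kappa-1}\le(\log T)^\theta$. Fix $\mu\ne1$ with $(\kappa-1)/2<\mu<(\kappa-1)/\theta$. Then
\begin{equation}\label{eqn:height}
y+y^\mu=o(\log T),\qquad c_1:=2\mu+1-\kappa>0 .
\end{equation}
We write $\E$ for integration against the Haar probability measure on $\Omega$, and we put $X(p)=Y(p)e^{i\varphi_p}$.

For the small primes we use the Fej\'er--Korovkin kernel
$$\Phi_K(\varphi):=\frac2{K+2}\bigg|\sum_{l=0}^K\sin\frac{(l+1)\pi}{K+2}\,e^{il\varphi}\bigg|^2 .$$
It is a nonnegative trigonometric polynomial of degree $K$ and mean $1$, and the mean of $\Phi_K(\varphi)\cos\varphi$ is $\cos(\pi/(K+2))$. Its Fourier coefficients are nonnegative, and by the Cauchy--Schwarz inequality their sum is at most $K+1$. Let
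$$R_0(X):=\prod_{p\le\eta y}\Phi_{K_p}(\varphi_p),\qquad K_p:=\lfloor(y/p)^\mu\rfloor .$$
Then $\E R_0=1$. For $y$ large in terms of $\eta$, Chebyshev's estimates give
$$\E[R_0Z_0]\ll\frac1\eps\sum_{p\le\eta y}p^{-\kappa}\Big(\frac py\Big)^{2\mu}\ll\eta^{c_1},\qquad
\sum_{p\le\eta y}\log(K_p+1)\ll\eta\log(1/\eta)V ,$$
with constants depending only on $\kappa$ and $\mu$. Choose $C_1$ so that $\E[R_0Z_0]\le\frac12C_1\eta^{c_1}$ and the second sum is at most $C_1\eta\log(1/\eta)V$. Define $R=R_0$ where $Z_0\le C_1\eta^{c_1}$, and $R=0$ elsewhere. This function has the size and support stated in the proposition, and
\begin{equation}\label{eqn:sandwich}
R_0\Big(1-\frac{Z_0}{C_1\eta^{c_1}}\Big)\le R\le R_0 .
\end{equation}

For the remaining primes, note that
$$\lambda VZ(X)=\sum_{\eta y<p\le y/\eta}x_p(1-\cos\varphi_p),\qquad x_p:=\lambda\,\omega(p)(y/p)^\kappa .$$
The coordinates of $X$ are independent, so the densities of the $\cP_\nu$ give
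\begin{equation}\label{eqn:model}
\log\E\,e^{-\lambda VZ}=-\sum_{\eta y<p\le y/\eta}\psi(x_p)=-(\Psi_\eta(\lambda)+o(1))V .
\end{equation}
The numbers $x_p(1-\cos\varphi_p)$ lie in a fixed compact interval. Given $v>0$, choose a real polynomial $q$ with $e^{-v}\le q(x)e^{x}\le e^{v}$ on that interval, and put
$$R_1(X):=\prod_{\eta y<p\le y/\eta}q\big(x_p(1-\cos\varphi_p)\big).$$
Then, uniformly on $\Omega$,
\begin{equation}\label{eqn:R1}
R_1=\exp\big(-\lambda VZ+O(vV/\eta)\big).
\end{equation}

Let $U$ be any one of $R_1$, $R_0R_1$ and $Z_0R_0R_1$. It is a finite sum $\sum_{\boldsymbol k}c_{\boldsymbol k}\prod_pX(p)^{k_p}$ over integer vectors $\boldsymbol k=(k_p)$. With constants now depending on all the fixed parameters, \eqref{eqn:height} shows that
$$\sum_{\boldsymbol k}|c_{\boldsymbol k}|\le e^{O(V)}=T^{o(1)},$$
and that every $\boldsymbol k$ occurring in the sum satisfies
$$\sum_p|k_p|\log p\ll y+y^\mu=o(\log T).$$
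For $\boldsymbol k\ne0$, unique factorization gives $|\sum_pk_p\log p|\ge\prod_pp^{-|k_p|}\ge T^{-o(1)}$. Integrating term by term, we obtain
$$\frac1T\int_IU(X_t)\,dt=\E U+O(T^{-1/2}).$$
By \eqref{eqn:model} and \eqref{eqn:R1} we have $\E R_1=T^{o(1)}$, so the error is $o(\E R_1)$. Moreover, $R_1$ is positive and independent of the pair $(R_0,Z_0)$. Hence \eqref{eqn:sandwich} gives
$$\Big(\frac12+o(1)\Big)\E R_1\le\frac1T\int_IR(X_t)R_1(X_t)\,dt\le(1+o(1))\,\E R_1 ,$$
and the same bounds hold with $R=1$. By \eqref{eqn:model} and \eqref{eqn:R1}, this is \eqref{eqn:laplace} with an additional $O(vV/\eta)$ in the exponent. Since $v$ is arbitrary, the proposition follows.

\subsection{Proof of Lemma \ref{lem:primes}}
Let $H\ge2$ be an integer. If $|z|=1$ and $|z-1|\le1/H$, then $|\sum_{0\le l<H}z^l|\ge H/2$. Expanding the square, we see that for any $|\xi'|=1$ and any finitely supported weights $c_n\ge0$,
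\begin{equation}\label{eqn:fejer}
\sum_{|n^{-i\gamma}-\xi'|\le1/H}c_n\le\frac4H\sum_nc_n+4\max_{1\le l<H}\bigg|\sum_nc_nn^{-il\gamma}\bigg| .
\end{equation}

For (i) we use Vinogradov's estimate \cite[\S8.5]{IK}. It states that, for an absolute constant $c_2>0$,
$$\sum_{n\le L}n^{-it}\ll L\exp\bigg(-c_2\frac{(\log L)^3}{(\log t)^2}\bigg)\qquad(t\ge L\ge2).$$
Put
$$\ell=\log x,\qquad k=\Big\lfloor\frac{a\ell}{8\log\ell}\Big\rfloor,\qquad L=(2x)^k,\qquad H=\lfloor x^{a/2}\rfloor .$$
For large $T$ we have $L\le T\le l\gamma\le T^2$ for $1\le l<H$.

Suppose that $P(x,x^{-a})\ge cx/\ell$, and form all products of $k$ of these primes. Each such product $n$ satisfies $n\le L$ and
$$|n^{-i\gamma}-\xi^k|\le kx^{-a}\le1/H .$$
The number of distinct products is at least
$$\frac{(cx/\ell)^k}{k!}\ge L\Big(\frac{c}{2k\ell}\Big)^k\ge L\ell^{-3k}.$$
We apply \eqref{eqn:fejer} with $c_n$ the indicator of $n\le L$, and find that
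$$\ell^{-3k}\ll x^{-a/2}+\exp\bigg(-\frac{c_2k^3\ell^3}{4(\log T)^2}\bigg).$$
Since $\ell^{-3k}\ge x^{-3a/8}$, the first term on the right may be dropped. Taking logarithms gives $k^2\ell^3\ll(\log T)^2\log\ell$, and so
$$\ell^5\ll_a(\log T)^2(\log\log T)^3 .$$
This is false when $C$ is large, which proves (i).

For (ii), fix a smooth function $g\ge0$ with compact support in $(0,\infty)$ and $g\ge1$ on $[1,2]$. Let $\tilde g$ be its Mellin transform, and let $c_n=\Lambda(n)g(n/x)$. Moving the line of integration to $\Re s=-1/2$ gives, for $t\ge2$,
$$\sum_nc_nn^{-it}=\tilde g(1-it)x^{1-it}-\sum_\rho\tilde g(\rho-it)x^{\rho-it}+O(\log t),$$
where $\rho$ runs over the nontrivial zeros of $\zeta(s)$. The function $\tilde g$ decays rapidly in vertical strips, and there are $O(\log(|u|+2))$ zeros with $|\Im\rho-u|\le1$. Under our hypothesis the right-hand side is therefore $\ll xt^{-2}+x^{\sigma_0}\log t$.

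For fixed $H$ and $C$ and large $T$, \eqref{eqn:fejer} now gives
$$P(x,1/H)\log x\ll\frac xH+x^{\sigma_0}\log T=x\Big(\frac1H+C^{\sigma_0-1}\Big),$$
with an absolute implied constant. We choose $H$ and $C$ large and take $r=1/H$. This completes the proof.

\end{document}
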